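\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qt}{{\overline{\mathbb Q}_2}}
\newcommand{\Ft}{{\overline{\mathbb F}_2}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Nsp}{{\mathcal N}_{sp}}

\begin{document}

\title{Paired and singular Bethe roots \\ in the periodic Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bethe equations of the periodic spin $1/2$ Heisenberg chain
with $N$ sites and $M$ magnons by arithmetic methods.
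For every even $N$, reduction modulo $2$ classifies the eigenstates whose
Bethe roots are symmetric under $\lambda\mapsto-\lambda$,
and shows that their roots are pairwise distinct.
For $N\ge CM^3(\log M)^5$, a height argument shows that every physical
singular solution is symmetric, apart from one family with $M=3$.
In this range we obtain the binomial formula conjectured by Kirillov and
Sakamoto for the number of physical singular solutions,
together with the answer for odd $N$.
As an application we bound the algebraic degree of the ground state energy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In \cite{HNS}, Hao, Nepomechie and Sommese solved the Bethe equations
\cite{Be} of the periodic spin $1/2$ Heisenberg chain numerically
up to $N=14$ sites. Their tables concern two old questions.
One is the Pauli principle, which asserts that the Bethe roots of an
eigenstate are pairwise distinct.
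The other concerns the singular solutions, those containing the roots
$\pm i/2$ \cite{AV}.
Only a few of them give eigenstates. These are called physical,
and they are selected by one extra equation \cite{NW}.

Let $\Nsp(N,M)$ be the number of physical singular solutions with $M$ roots.
For even $N$, Kirillov and Sakamoto \cite{KS} conjectured a correspondence
of these solutions with certain flip invariant rigged configurations.
When $M$ is even or $N\equiv2\bmod 4$, it predicts
\begin{equation}\label{eq:ks}
\Nsp(N,M)=\binom{N/2-1}{\lfloor M/2\rfloor-1}.
\end{equation}
They also asked for a rule governing odd $N$, where two unexpected
solutions occur at $(N,M)=(9,3)$.
Giri and Deguchi \cite{GD} showed that these two persist for all larger
$N\equiv3\bmod 6$.
For even $N$, the works \cite{DG,GD} assume on numerical evidence that
a physical singular solution is invariant under $\lambda\mapsto-\lambda$.
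We call a solution with this invariance \emph{paired}.
Paired solutions also include the ground state, and they are the ones that
overlap with the N\'eel state \cite{BDWC}.
In that context they were counted in \cite{AC} by means of
the string hypothesis.

In this paper we prove the Pauli principle for all paired eigenstates
of every even chain, and we determine all the physical singular solutions
when $N\ge CM^3(\log M)^5$.
The chain with $N=6$ shows the mechanism behind the first result.
Put $s=-i\lambda-\frac12$ and $w=s^2+s$.
There are eight paired highest weight eigenstates, and their Bethe roots
are the zeros of the following polynomials:
\begin{center}
\vskip0.2cm
\begin{tabular}{c|c|l}
$M$ & singular & regular\\
\hline
$0$ & & $1$\\
$1$ & & $s+\frac12$\\
$2$ & $w$ & $w-\beta$, \quad where $5\beta^2+5\beta+1=0$\\
$3$ & $(s+\frac12)w$ & $(s+\frac12)(w-\beta)$, \quad where $3\beta^2-\beta-1=0$
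\end{tabular}
\vskip0.2cm
\end{center}
The two quadratic equations generate different number fields,
but both reduce to $\beta^2+\beta+1=0$ modulo $2$.
Thus each entry reduces to a divisor of $w(w^2+w+1)$, up to the factor
$s+\frac12$. The reason is that the scattering factor $(x+1)/(x-1)$ equals $1$
in characteristic $2$, so the magnons decouple there.
For paired states of an even chain the decoupled equations have only
simple solutions, and nothing is lost in the reduction.

The paper proceeds as follows.
Section \ref{sec:2} recalls the Bethe equations and the description of the
eigenstates by a discrete Wronskian, due to Mukhin, Tarasov and
Varchenko \cite{MTV}.
That description is complete, but it does not say whether the roots are
distinct or when they are singular.

Section \ref{sec:3} treats the paired states for even $N$ and arbitrary $M$.
The Wronskian becomes a bilinear equation, which modulo $2$ asks for the
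factorizations of one squarefree polynomial.
Theorem \ref{th:paired} labels the paired states by subsets of an
$N/2$ element set, and shows that the right hand side of (\ref{eq:ks})
counts the singular ones.
Corollary \ref{cor:deg} shows that the degree of the ground state energy
is at most the value conjectured by Bellwood and Munro \cite{BM},
and that it is unbounded.
Bethe equations over finite fields were studied earlier for the
Gaudin model \cite{Va}.

Section \ref{sec:4} excludes the unpaired singular solutions.
For $N$ large compared with $M$, the Bethe equations force the
exponentiated momenta to have small Weil height.
The extra equation of \cite{NW} becomes a multiplicative relation
independent of $N$, and Proposition \ref{pr:small} says that its solutions of
small height are the obvious ones.
The outcome is Theorem \ref{th:sing}. It establishes (\ref{eq:ks}) for all even
$N\ge CM^3(\log M)^5$, with no parity restriction on $M$, and shows that
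the family of \cite{GD} is the only one for odd $N$ in this range.
The conjecture remains open for $M$ comparable with $N$, where we prove only
the inequality $\ge$ in (\ref{eq:ks}).
Section \ref{sec:5} collects the results.

Appendix \ref{app:h} fixes the notation for heights and proves the
estimates that we need.
Appendix \ref{app:small} contains the proof of Proposition \ref{pr:small}.

\section{Bethe equations}\label{sec:2}

\subsection{Regular and singular solutions}

The Hamiltonian is
$H=\frac14\sum_{k\in\Z/N\Z}(\vec\sigma_k\cdot\vec\sigma_{k+1}-1)$.
For $0\le M\le N/2$, the Bethe equations read
\begin{equation}\label{eq:be}
\Bigl(\lambda_j+\frac i2\Bigr)^N\prod_{k\ne j}(\lambda_j-\lambda_k-i)
=\Bigl(\lambda_j-\frac i2\Bigr)^N\prod_{k\ne j}(\lambda_j-\lambda_k+i)
\quad(1\le j\le M).
\end{equation}
Following \cite{HNS,KS}, a \emph{solution} means a set of $M$ pairwise distinct
complex numbers satisfying (\ref{eq:be}).
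It is \emph{singular} if it contains $\pm i/2$, and \emph{regular} otherwise.
We use the variables
\begin{equation*}
s=-i\lambda-\tfrac12,\qquad w=s^2+s,\qquad
z=\frac{\lambda+i/2}{\lambda-i/2}=\frac{s+1}{s}.
\end{equation*}
The map $\lambda\mapsto-\lambda$ acts as $s\mapsto-1-s$ and $z\mapsto1/z$,
and the roots $\pm i/2$ correspond to $s=0,-1$.
With $Q(s)=\prod_j(s-s_j)$, the equations (\ref{eq:be}) become
\begin{equation}\label{eq:beq}
(s_j+1)^NQ(s_j-1)+s_j^NQ(s_j+1)=0.
\end{equation}

\begin{lemma}\label{lem:string}
A solution contains $s=0$ if and only if it contains $s=-1$.
No other two of its roots $s_j$ differ by $1$.
\end{lemma}

\begin{proof}
The first claim is (\ref{eq:beq}) at $s_j=0$ and at $s_j=-1$.
Let $a,a+1,\ldots,b$ be a maximal progression of roots with at least two terms.
Then (\ref{eq:beq}) at $a$ gives $a=-1$, and at $b$ it gives $b=0$.
\end{proof}

For a singular solution put $m=M-2$, and let $\lambda_1,\ldots,\lambda_m$
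be the roots other than $\pm i/2$.
By Lemma \ref{lem:string}, the numbers $z_1,\ldots,z_m$ are finite and
avoid $0,1,2,\frac12$. Their equations are
\begin{equation}\label{eq:red}
z_j^{N-1}=\frac{2z_j-1}{2-z_j}\prod_{k\ne j}S(\lambda_j-\lambda_k),
\qquad S(x)=\frac{x+i}{x-i},
\end{equation}
where $1\le j,k\le m$ and all the factors are finite and nonzero.
The solution is \emph{physical} if $(-z_1\cdots z_m)^N=1$ \cite{NW}.
Introduce
\begin{equation*}
t(z)=\frac{z(2z-1)}{2-z}=\frac{(s+1)(s+2)}{s(s-1)}.
\end{equation*}
Since $S(x)S(-x)=1$, the product of the equations (\ref{eq:red}) gives
$(z_1\cdots z_m)^N=\prod_jt(z_j)$.
Hence a singular solution is physical if and only if
\begin{equation}\label{eq:phys}
t(z_1)\cdots t(z_m)=(-1)^N.
\end{equation}
We note the identities
\begin{equation}\label{eq:t}
t(1/z)=\frac1{t(z)},\qquad
t(z)-1=\frac{2(z^2-1)}{2-z},\qquad
t(z)+1=\frac{2(z^2-z+1)}{2-z}.
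\end{equation}

\subsection{Baxter polynomials}

We call a monic $Q\in\C[s]$ of degree $M\le N/2$ a \emph{Baxter polynomial}
if there is $P\in\C[s]$ such that
\begin{equation}\label{eq:wr}
P(s)Q(s-1)-P(s-1)Q(s)=s^N.
\end{equation}
Such a $P$ has degree $N+1-M$ and is unique up to adding a multiple of $Q$.
The relation (\ref{eq:wr}) goes back to \cite{PS}.

\begin{theorem}[\cite{MTV}]\label{th:mtv}
There are exactly $\binom NM-\binom N{M-1}$ Baxter polynomials of degree $M$.
They correspond bijectively, through Baxter's $TQ$ relation, to the eigenlines
of the transfer matrix in the space of highest weight vectors of spin $N/2-M$.
\end{theorem}

The automorphisms of $\C$ permute this finite set,
so the roots of a Baxter polynomial are algebraic.
The Pauli principle is the assertion that they are simple.
For a regular solution, the eigenvalue of $H$ is
\begin{equation}\label{eq:en}
E=\frac12\sum_{j=1}^M\frac1{s_j(s_j+1)}.
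\end{equation}
The next lemma is known, see \cite{GJ}. We include a short proof.

\begin{lemma}\label{lem:equiv}
A monic polynomial of degree $M\le N/2$ with simple roots is a Baxter polynomial
if and only if its roots form a regular or a physical singular solution.
\end{lemma}

\begin{proof}
Evaluating (\ref{eq:wr}) at $s_j$ and $s_j+1$ gives (\ref{eq:beq}).
So we may assume (\ref{eq:beq}) and ask when $P$ exists.
This happens if and only if
\begin{equation*}
g(s):=\frac{s^N}{Q(s)Q(s-1)}=f(s)-f(s-1)
\end{equation*}
for a rational function $f$ whose poles are simple and lie at roots of $Q$.
By Lemma \ref{lem:string}, the poles of $g$ are simple.
They lie at $s_j$ and $s_j+1$ for the roots $s_j\ne0,-1$,
and also at $\pm1$ in the singular case.
By (\ref{eq:beq}), the residues at $s_j$ and $s_j+1$ are opposite,
so these two polar parts come from a term $c_j/(s-s_j)$ in $f$.
Every polynomial is a difference of a polynomial.
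This settles the regular case.

In the singular case write $Q=s(s+1)Q_1$. The residues of $g$ at $\pm1$ are
\begin{equation*}
c_+=\frac1{2Q_1(1)Q_1(0)},\qquad c_-=\frac{-(-1)^N}{2Q_1(-1)Q_1(-2)}.
\end{equation*}
The residues of $f(s)-f(s-1)$ add up to zero, so $c_++c_-=0$ is necessary.
It is also sufficient, since the two polar parts then come from
$-c_+/s-c_+/(s+1)$. Finally, $c_++c_-=0$ is the condition (\ref{eq:phys}).
\end{proof}

\section{Paired solutions}\label{sec:3}

Throughout this section $N=2n$ is even.
A Baxter polynomial is \emph{paired} if $Q(-1-s)=(-1)^MQ(s)$.
Equivalently, it has the form
\begin{equation}\label{eq:qr}
Q(s)=\begin{cases}R(w)&\text{if }M=2r,\\
(s+\frac12)R(w)&\text{if }M=2r+1,\end{cases}
\end{equation}
with $R$ monic of degree $r$. We do not assume that its roots are simple.

\subsection{A bilinear equation}

For a polynomial $G(s)$, write ${\rm Ev}\,G=\frac12(G(s)+G(-s))$ for the sum
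of its terms of even degree. For polynomials $A,B$ in $w$ define
\begin{equation*}
\langle A,B\rangle={\rm Ev}\bigl[(2s+1)B(s^2+s)A(s^2-s)\bigr].
\end{equation*}
This bilinear map sends $\Z[w]\times\Z[w]$ to $\Z[s^2]$.
If $A$ and $B$ are monic of degrees $a$ and $b$, its leading term is
$(2b-2a+1)s^{2a+2b}$.

\begin{lemma}\label{lem:bil}
The paired Baxter polynomials of degree $M$ correspond bijectively to the
monic solutions of
\begin{equation}\label{eq:bil}
\langle A,B\rangle=(2b-2a+1)s^{2n},\qquad \deg A=a,\quad\deg B=b.
\end{equation}
Here $(a,b)=(r,n-r)$ and $R=A$ if $M=2r$, while
$(a,b)=(n-r,r)$ and $R=B$ if $M=2r+1$.
\end{lemma}

\begin{proof}
Let $Q$ be paired. Since $N$ is even, the substitution $s\mapsto-s$ in
(\ref{eq:wr}) shows that $(-1)^{M+1}P(-1-s)$ is another choice of $P$.
Averaging the two, we may take $P(-1-s)=(-1)^{M+1}P(s)$,
and this condition makes $P$ unique.
Up to scalars and order, $P$ and $Q$ are then $(2s+1)B(w)$ and $A(w)$
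with $A,B$ monic of the stated degrees.
The left hand side of (\ref{eq:wr}) for these two polynomials is
$2\langle A,B\rangle$. Thus (\ref{eq:wr}) holds after rescaling $P$
if and only if (\ref{eq:bil}) holds.
\end{proof}

\subsection{Reduction modulo $2$}

Fix a field isomorphism $\C\simeq\Qt$.
Let $\Oc$ be the ring of integers of $\Qt$, with residue field $\Ft$.
Define a linear map
\begin{equation*}
\E:\Ft[w]\longrightarrow\Ft[s^2]
\end{equation*}
by letting $\E(G)$ be the sum of the terms of even degree in $G(s^2+s)$.
It sends $w^k$ to $s^{2k}$ plus lower terms, so it is bijective.
For $A,B\in\Oc[w]$ with reductions $\bar A,\bar B$, the definition gives
\begin{equation}\label{eq:key}
\overline{\langle A,B\rangle}=\E(\bar A\bar B).
\end{equation}
Introduce the subset
\begin{equation*}
X=\{0\}\cup\Bigl\{\frac1{\zeta+\zeta^{-1}}\Bigm|
\zeta\in\Ft,\ \zeta^{N-1}=1,\ \zeta\ne1\Bigr\}
\end{equation*}
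of $\Ft$. Since $N-1$ is odd, it has exactly $n$ elements.

\begin{lemma}\label{lem:f}
The polynomial $F(w)=\prod_{x\in X}(w-x)$ satisfies $\E(F)=s^{2n}$.
\end{lemma}

\begin{proof}
In characteristic $2$, the polynomial $s(s+1)^N+s^N(s+1)$ is monic of
degree $N$ and is invariant under $s\mapsto s+1$.
Hence it is a monic polynomial of degree $n$ in $w$.
It vanishes at $s=0$, and at $s=1/(\zeta+1)$ for each $\zeta$ above,
where $w=1/(\zeta+\zeta^{-1})$. Therefore it equals $F(w)$.
Since $(s+1)^N=(s^2+1)^n$, its only term of even degree is $s^N$.
\end{proof}

We can now state the first main result.

\begin{theorem}\label{th:paired}
Let $N=2n$, $0\le M\le n$ and $r=\lfloor M/2\rfloor$.
\begin{enumerate}
\item For every paired Baxter polynomial of degree $M$, the roots of $R$ in
(\ref{eq:qr}) lie in $\Oc$, and their reductions form an $r$ element subset
of $X$. We call this subset the \emph{label}.
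Each $r$ element subset of $X$ is the label of exactly one such polynomial.
\item Every paired Baxter polynomial has simple roots.
It is singular if and only if its label contains $0$.
Thus the numbers of paired regular and paired physical singular solutions are
\begin{equation*}
\binom{n-1}{r}\qquad\text{and}\qquad\binom{n-1}{r-1},
\end{equation*}
respectively.
\item The coefficients of $R$ lie in the maximal unramified extension of $\Q_2$.
Its Frobenius automorphism acts on the labels by $x\mapsto x^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(A,B)$ be a monic solution of (\ref{eq:bil}).
Choose $\alpha,\beta\in\Oc$ such that $\alpha A$ and $\beta B$ lie in $\Oc[w]$
and have nonzero reductions.
By (\ref{eq:key}) and the injectivity of $\E$, the polynomial
$\langle\alpha A,\beta B\rangle=\alpha\beta(2b-2a+1)s^{2n}$ has nonzero reduction.
So $\alpha$ and $\beta$ are units, and $A,B\in\Oc[w]$.
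Now (\ref{eq:key}) and Lemma \ref{lem:f} give
\begin{equation}\label{eq:fac}
\bar A\bar B=F.
\end{equation}

Conversely, take a factorization (\ref{eq:fac}) into monic polynomials of
degrees $a$ and $b$.
The coefficients of $1,s^2,\ldots,s^{2n-2}$ in (\ref{eq:bil}) are $n$ equations
over $\Z$ in the $n$ non-leading coefficients of $A$ and $B$.
The factorization solves their reduction, and the Jacobian there is the map
\begin{equation*}
(A_1,B_1)\longmapsto\E(A_1\bar B+\bar AB_1)
\qquad(\deg A_1<a,\ \deg B_1<b).
\end{equation*}
It is invertible because $\bar A$ and $\bar B$ are coprime.
By Hensel's lemma the factorization has exactly one lift to $\Oc$,
and this lift is defined over an unramified extension.
Together with Lemma \ref{lem:bil}, this proves (1) and (3).

The roots of $R$ are distinct, since their reductions are.
They are integral, so none is $-\frac14$, the only value of $w$ over which
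the two values of $s$ coincide. Hence $Q$ has simple roots.
The constant term of (\ref{eq:bil}) says that $A(0)B(0)=0$,
whereas exactly one of $\bar A(0)$ and $\bar B(0)$ vanishes.
So $R(0)=0$ if and only if $0$ belongs to the label.
The counts in (2) now follow from (1) and Lemma \ref{lem:equiv}.
\end{proof}

\begin{example}\label{ex:12}
Take $(N,M)=(12,5)$. A paired singular solution has the form
$\{\pm i/2,0,\pm\lambda\}$, and (\ref{eq:red}) becomes
\begin{equation*}
z^{10}(2-z)(3-z)=(2z-1)(3z-1).
\end{equation*}
Modulo $2$ this is $(z+1)(z^{11}+1)=0$.
After discarding $z=\pm1$, we are left with five pairs $\{z,1/z\}$,
as Theorem \ref{th:paired} requires.
The table in \cite{HNS}, which the prediction of \cite{KS} reproduces,
has only four physical singular solutions here.
Five are listed in \cite{DG}.
\end{example}

\subsection{Ground state energy}

Let $E_0$ be the lowest eigenvalue of $H$ and $d$ its degree over $\Q$.
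On the basis of exact computations for $N\le12$, it is conjectured in \cite{BM}
that $d=\binom{n-1}{\lfloor n/2\rfloor}$.

\begin{corollary}\label{cor:deg}
For $N=2n\ge4$, one has $d\le\binom{n-1}{\lfloor n/2\rfloor}$,
and $2$ is unramified in $\Q(E_0)$.
If $p=N-1$ is a prime congruent to $3$ modulo $4$, then $d$ is divisible by
the least $f\ge1$ such that $2^f\equiv\pm1\bmod p$.
In particular $d$ is unbounded.
\end{corollary}

\begin{proof}
The ground state is unique \cite{LM}, and it is the Bethe state of a paired
solution with $n$ real roots \cite{YY}. Let $Q$ be its Baxter polynomial.
Every Galois conjugate of $Q$ is again regular and paired, and by (\ref{eq:en})
its energy is the corresponding conjugate of $E_0$.
By Theorem \ref{th:mtv} and the uniqueness of the ground state,
only $Q$ itself has energy $E_0$.
Thus $\Q(E_0)$ is the field generated by the coefficients of $Q$,
and $d$ is the number of conjugates of $Q$.
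The first two claims follow from Theorem \ref{th:paired} (2) and (3).

Let $p=N-1\equiv3\bmod4$ be prime, so that $n=2r$.
We identify $X\setminus\{0\}$ with the group $G=(\Z/p\Z)^\times/\{\pm1\}$
of order $2r-1$. Then Frobenius acts as multiplication by $2$.
The order of the stabilizer in $G$ of an $r$ element subset divides both
$r$ and $2r-1$, so it is $1$.
Hence the conjugates of $Q$ fall into Frobenius orbits of size $f$.
Finally, $2^f\ge p-1$.
\end{proof}

\begin{example}
For $N=12$, the dihedral symmetry reduces the ground state problem to
dimension $12$, but the degree found in \cite{BM} is $10$.
That paper asks what the ten dimensional subspace is.
It is the span of the $\binom53=10$ regular paired singlets.
\end{example}

\section{Singular solutions}\label{sec:4}

Now $N$ may be even or odd.
We write $h$ for the absolute logarithmic Weil height, which is
recalled in Appendix \ref{app:h}.

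\subsection{Heights of the Bethe roots}

By Lemma \ref{lem:equiv} and Theorem \ref{th:mtv},
the roots of a physical singular solution are algebraic.

\begin{lemma}\label{lem:height}
If $N\ge4m$, a physical singular solution satisfies $h(z_j)\le3m/N$
for $1\le j\le m$.
\end{lemma}

\begin{proof}
In terms of $z$, the scattering factor is
\begin{equation*}
S(\lambda_j-\lambda_k)=-\frac{1+z_jz_k-2z_j}{1+z_jz_k-2z_k}.
\end{equation*}
Its height is therefore at most $h(z_j)+h(z_k)+\log4$.
Similarly, the first factor on the right of (\ref{eq:red}) has height at most
$h(z_j)+\log3$.
Take $j$ with the largest $h(z_j)=\eta$. Then (\ref{eq:red}) gives
$(N-1)\eta\le(2m-1)\eta+m\log4$. Hence
$\eta\le m\log4/(N-2m)\le3m/N$.
\end{proof}

According to (\ref{eq:t}), the equation $\prod_jt(z_j)=\pm1$ has obvious
solutions. They consist of pairs $\{z,1/z\}$, the numbers $\pm1$,
and the primitive sixth roots of unity.
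The following proposition says that any other solution has a coordinate
of fairly large height.

\begin{proposition}\label{pr:small}
There is an effectively computable absolute constant $c>0$ with the following
property. Let $m\ge1$, and let $z_1,\ldots,z_m$ be distinct algebraic numbers
different from $0,2,\frac12$. Assume that
\begin{enumerate}
\item $z_jz_k\ne1$ for all $j,k$, including $j=k$,
\item no $z_j$ is a primitive sixth root of unity,
\item $t(z_1)\cdots t(z_m)=\pm1$.
\end{enumerate}
Then
\begin{equation*}
\max_jh(z_j)\ge\frac{c}{m^2(\log2m)^5}.
\end{equation*}
\end{proposition}

The proof is given in Appendix \ref{app:small}. Its idea is the following.
At a place where $t(z_j)$ is large, $z_j$ is close to $2$.
By (3) some $t(z_k)$ is small there, so $z_k$ is close to $\frac12$
and $z_jz_k$ is close to $1$.
But a number of small height other than $1$ cannot be close to $1$ too often.

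\subsection{Classification}

The second main result is the following.

\begin{theorem}\label{th:sing}
There is an effectively computable absolute constant $C$ such that
the following holds whenever $M\ge2$ and $N\ge CM^3(\log M)^5$.
\begin{enumerate}
\item If $N$ is even, every physical singular solution is paired, and
\begin{equation*}
\Nsp(N,M)=\binom{N/2-1}{\lfloor M/2\rfloor-1}.
\end{equation*}
\item If $N$ is odd, there is no physical singular solution unless $M=3$ and
$N\equiv3\bmod6$. In that case there are exactly two, namely
$\{i/2,-i/2,\sqrt3/2\}$ and $\{i/2,-i/2,-\sqrt3/2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a physical singular solution, and let $Z=\{z_1,\ldots,z_m\}$.
Let $Z_0$ be the set of $z\in Z$ such that $1/z\in Z$.
By (\ref{eq:t}), the product of $t$ over $Z_0$ is $1$.
The complement $Z\setminus Z_0$ contains at most one primitive sixth root of
unity, at which $t=-1$. Remove it if it is present, and call the rest $Z_1$.
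If $Z_1$ is not empty, it satisfies the assumptions of
Proposition \ref{pr:small} by (\ref{eq:phys}). Lemma \ref{lem:height} then gives
\begin{equation*}
\frac{c}{M^2(\log2M)^5}\le\frac{3M}{N},
\end{equation*}
which is false if $C$ is large enough.
So either $Z=Z_0$, or $Z=Z_0\cup\{\zeta\}$ with a primitive sixth root of unity
$\zeta\notin Z_0$.
By (\ref{eq:phys}), the first case occurs only for even $N$ and the second
only for odd $N$.
Now (1) follows from Theorem \ref{th:paired} (2).

In the second case, let $\lambda_0=\pm\sqrt3/2$ be the root corresponding to
$\zeta$. Suppose that $Z_0$ is not empty, and let $\mu$ be a root
corresponding to one of its elements.
Multiply the equations (\ref{eq:red}) for $\mu$ and for $-\mu$.
(If $\mu=0$, square the equation.)
All the factors not involving $\lambda_0$ cancel, and we are left with
$S(\mu-\lambda_0)S(-\mu-\lambda_0)=1$.
This says that $S(\mu-\lambda_0)=S(\mu+\lambda_0)$, which is impossible
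because $S$ is injective and $\lambda_0\ne0$.
Hence $Z=\{\zeta\}$ and $M=3$.
Then (\ref{eq:red}) reads $\zeta^N=t(\zeta)=-1$, that is, $N\equiv3\bmod6$.
Conversely, for such $N$ both choices of $\zeta$ satisfy (\ref{eq:red})
and (\ref{eq:phys}).
\end{proof}

\subsection{Discussion}

Theorem \ref{th:paired} gives the inequality $\ge$ in (\ref{eq:ks}) for every
even $N$ and every $2\le M\le N/2$.
Only the opposite inequality needs the assumption on $N$.
Our proof of it cannot reach $M$ comparable with $N$, because
Lemma \ref{lem:height} then gives no small bound on the heights.
For fixed $m$, a qualitative form of Proposition \ref{pr:small} is in the
spirit of Zhang's theorem on small points in tori \cite{Zh}.
The direct argument is used here to obtain a polynomial dependence on $m$.

The method of Section \ref{sec:3} relies on the factor $\frac12$ in
${\rm Ev}$. For two general polynomials, the left hand side of (\ref{eq:wr})
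modulo $2$ is not an injective function of their product.
For instance, it vanishes whenever both are polynomials in $w$.
So we make no claim about the Pauli principle for unpaired states or for odd $N$.
Likewise, equality in Corollary \ref{cor:deg} would require the Galois group to
act transitively on the regular paired singlets.
This does not follow from the action of one Frobenius element.

\section{Summary}\label{sec:5}

For an even chain, the paired eigenstates correspond to the solutions of the
bilinear equation (\ref{eq:bil}), and these correspond to the factorizations
(\ref{eq:fac}) in characteristic $2$.
This gives the Pauli principle for all of them and the exact numbers of
regular and singular ones (Theorem \ref{th:paired}).
It also gives upper and lower bounds for the degree of the ground state energy
(Corollary \ref{cor:deg}).
For $N\ge CM^3(\log M)^5$, the condition (\ref{eq:phys}) has only its obvious
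solutions among the Bethe roots (Lemma \ref{lem:height} and
Proposition \ref{pr:small}).
This yields the full list of physical singular solutions for both parities of $N$
(Theorem \ref{th:sing}).
In particular, for each $M$ the formula (\ref{eq:ks}) holds for all but finitely
many even $N$.

\appendix

\section{Heights and local estimates}\label{app:h}

We refer to \cite[Chapter 1]{BG} for heights.
Let $K$ be a number field containing all the numbers under consideration.
For each place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic
absolute value of $\Q$, and put $d_v=[K_v:\Q_v]/[K:\Q]$.
The weights $d_v$ above any one place of $\Q$ add up to $1$.
With $\log^+=\max(\log,0)$, we have for $x\in K^\times$
\begin{equation*}
\sum_vd_v\log|x|_v=0,\qquad h(x)=\sum_vd_v\log^+|x|_v.
\end{equation*}
Consequently $h(x^k)=|k|h(x)$ for $k\in\Z$, $h(xy)\le h(x)+h(y)$, and
$\sum_vd_v\bigl|\log|x|_v\bigr|=2h(x)$.
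For $z\ne0,2,\frac12$ we put
\begin{equation*}
a_v(z)=\log^+|t(z)|_v,\qquad
\rho_v(z)=\begin{cases}
\log^+\bigl(1/|z/2-1|_v\bigr)&v\text{ finite},\\
\log^+\bigl(1/(2|z-2|_v)\bigr)&v\text{ archimedean}.
\end{cases}
\end{equation*}
Thus $\rho_v(z)$ measures how close $z$ is to the pole $2$ of $t$.

\begin{lemma}\label{lem:local}
For every place $v$ the following hold.
\begin{enumerate}
\item $a_v(z)\le\rho_v(z)+13\log^+|z|_v$.
\item If $g=\min(\rho_v(\alpha),\rho_v(\beta))>0$, then
$|\beta/\alpha-1|_v\le e^{-g}$.
If moreover $v$ is archimedean, then $|\alpha|_v>3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $v$.
Let $v$ be finite. If $\rho(z)>0$, then $|z|=|2|$ and
$|t(z)|\le|z|/|z-2|=e^{\rho(z)}$.
If $\rho(z)=0$, then $|z-2|\ge|2|$, so $|z|\le|z-2|$ and
$|t(z)|\le\max(1,|z|)$.
Let $v$ be archimedean. Then
\begin{equation*}
|t(z)|^2=|z|^2\Bigl(1+\frac{3(|z|^2-1)}{|z-2|^2}\Bigr).
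\end{equation*}
This is at most $1$ if $|z|\le1$.
If $|z|>1$, we use $|z-2|\ge e^{-\rho(z)}/2$ to bound it by
$e^{2\rho(z)}|z|^2\bigl(1+12(|z|^2-1)\bigr)\le e^{2\rho(z)}|z|^{26}$.
This proves (1).

In (2), for finite $v$ both $\alpha/2$ and $\beta/2$ are within $e^{-g}<1$ of $1$.
For archimedean $v$ both $\alpha$ and $\beta$ are within $e^{-g}/2$ of $2$.
The claims follow.
\end{proof}

The next two lemmas bound the total size of $a_v(\alpha)$ from below.
The first uses a congruence in the manner of Dobrowolski \cite{Do}.

\begin{lemma}\label{lem:low}
If $\alpha\ne0,2,\frac12$ and $t(\alpha)\ne\pm1$, then
$\sum_vd_va_v(\alpha)\ge\frac12\log2-2h(\alpha)$.
\end{lemma}

\begin{proof}
Put $\tau=t(\alpha)^2-1\ne0$. By (\ref{eq:t}),
\begin{equation*}
\tau=\frac{4(\alpha^2-1)(\alpha^2-\alpha+1)}{(2-\alpha)^2}.
\end{equation*}
Trivially $\log|\tau|_v\le2a_v(\alpha)$ for finite $v$, and
$\log|\tau|_v\le2a_v(\alpha)+\log2$ for archimedean $v$.
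For $v\mid2$ we have the better bound
\begin{equation*}
\log|\tau|_v\le2a_v(\alpha)-\log4+2\bigl|\log|\alpha|_v\bigr|.
\end{equation*}
Indeed, if $|\alpha|_v\le\frac12$ it follows from the trivial bound.
Otherwise $|2-\alpha|_v=|\alpha|_v$, and it follows from the formula for $\tau$.
Summing over $v$, we get
$0\le2\sum_vd_va_v(\alpha)-\log2+4h(\alpha)$.
\end{proof}

\begin{lemma}\label{lem:bang}
There is an effectively computable $c_0>0$ with the following property.
Let $\alpha$ be a root of unity of order $\nu\ne1,2,6$.
Let $\Pi_\nu$ be the set of places above the odd primes $p$ for which
$2$ has order $\nu$ modulo $p$. Then
$\sum_{v\in\Pi_\nu}d_va_v(\alpha)\ge c_0$.
\end{lemma}

\begin{proof}
These primes differ from $3$, since $\nu\ne2$.
So for $v\in\Pi_\nu$, if $|2-\alpha|_v<1$ then $|2\alpha-1|_v=|3|_v=1$.
Hence $a_v(\alpha)=\log(1/|2-\alpha|_v)$ for all $v\in\Pi_\nu$.
The sum therefore equals $\log\Psi/\varphi(\nu)$, where $\Psi$ is the part of
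the cyclotomic value $\Phi_\nu(2)$ composed of these primes.
By Bang's theorem $\Psi\ge3$, and $\Phi_\nu(2)/\Psi$ is either $1$ or a prime
factor of $\nu$. See \cite{BV} for both facts. Also
\begin{equation*}
\Phi_\nu(2)\ge2^{\varphi(\nu)}\prod_{k\ge1}(1-2^{-k})\ge2^{\varphi(\nu)}/4.
\end{equation*}
Thus $\log\Psi\ge\max\bigl(1,\varphi(\nu)\log2-\log4\nu\bigr)$.
The claim follows from $\varphi(\nu)\ge\sqrt{\nu/2}$.
\end{proof}

The last lemma is a version of the Vandermonde determinant argument
for numbers close to $1$. Compare \cite{MW}.

\begin{lemma}\label{lem:vdm}
Let $L\ge2$ be an integer, and let $\gamma\in K^\times$ not be a root of unity
of order less than $L$. Then there are numbers $\delta_v\ge0$ such that
\begin{equation*}
\sum_vd_v\delta_v\le Lh(\gamma)+\frac{2\log L}{L}
\end{equation*}
and
\begin{enumerate}
\item $\log(1/|\gamma-1|_v)\le\delta_v+\log L$ for archimedean $v$,
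\item $\log(1/|\gamma-1|_v)\le\delta_v$ for finite $v$,
\item $\log(1/|\gamma^e-1|_v)\le4e\delta_v$ for finite $v$ and
integers $1\le e\le L/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $V(x)=\prod_{0\le j<k<L}(x^{k-j}-1)$ has $J=L(L-1)/2$ factors
and degree $D=(L^3-L)/6$, and $V(\gamma)\ne0$.
On the unit circle $|V(x)|=|\det(x^{jk})_{0\le j,k<L}|\le L^{L/2}$
by Hadamard's inequality.
By the maximum principle, $|V(x)|\le L^{L/2}\max(1,|x|)^D$ for all $x\in\C$.
Let $\epsilon_v$ be $1$ for archimedean $v$ and $0$ for finite $v$. Then
\begin{equation*}
\delta_v=\frac1J\Bigl(D\log^+|\gamma|_v+\epsilon_v\frac L2\log L
-\log|V(\gamma)|_v\Bigr)
\end{equation*}
is nonnegative. The product formula gives
$\sum_vd_v\delta_v=\frac{L+1}3h(\gamma)+\frac{\log L}{L-1}$,
which implies the stated bound.

For $1\le k<L$ we have
$|\gamma^k-1|_v\le L^{\epsilon_v}|\gamma-1|_v\max(1,|\gamma|_v)^k$.
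Applying this to every factor of $V$ gives (1) and (2).
In (3) we may assume $|\gamma^e-1|_v<1$, so that $|\gamma|_v=1$.
The number of factors with $e\mid k-j$ is
\begin{equation*}
\sum_{l\ge1}\max(L-le,0)\ge\frac{(L-e)^2}{2e}\ge\frac J{4e}.
\end{equation*}
Each of them has absolute value at most $|\gamma^e-1|_v$,
and the other factors have absolute value at most $1$. This gives (3).
\end{proof}

\section{Proof of Proposition \ref{pr:small}}\label{app:small}

Put $\eta=\max_jh(z_j)$. We may assume $\eta\le1/100$.
Let $\kappa=\min(c_0,0.3)$, with $c_0$ from Lemma \ref{lem:bang}.
Set
\begin{equation*}
L=\lceil C_1m\log2m\rceil,\qquad L'=\lceil C_2L(\log L)^2\rceil,
\end{equation*}
where the absolute constants $C_1$ and $C_2$ are so large that,
for all $m\ge1$, we have $L\ge\max(3,m)$, $L'\ge2L$ and
\begin{equation}\label{eq:par}
\frac{2m\log L}{L}\le\frac\kappa4,\qquad
\frac{8L\log L\,\log L'}{L'}\le\frac\kappa4.
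\end{equation}
We shall prove
\begin{equation}\label{eq:goal}
\kappa\le\frac\kappa2+C_3L^2(\log L)^3\eta
\end{equation}
with an absolute constant $C_3$. This implies the proposition.

If some $z_j$ is a root of unity, renumber so that $z_1$ has the largest order
among those that are. Put
\begin{equation*}
\alpha=z_1,\qquad\beta_k=1/z_k,\qquad\gamma_k=\beta_k/\alpha\qquad(2\le k\le m).
\end{equation*}
The numbers $\gamma_k$ are distinct, differ from $1$, and have height at most
$2\eta$. By (\ref{eq:t}) and assumption (3), $t(\alpha)=\pm\prod_kt(\beta_k)$.
Hence $a_v(\alpha)\le\sum_ka_v(\beta_k)$.
Apply Lemma \ref{lem:local} (1) to $\alpha$ and to each $\beta_k$.
With $g_{v,k}=\min(\rho_v(\alpha),\rho_v(\beta_k))$, we obtain
\begin{equation}\label{eq:basic}
a_v(\alpha)\le\min\Bigl(\rho_v(\alpha),\sum_kg_{v,k}\Bigr)+e_v,
\qquad\sum_vd_ve_v\le13m\eta,
\end{equation}
where $e_v=13\bigl(\log^+|\alpha|_v+\sum_k\log^+|\beta_k|_v\bigr)$.

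Call $k$ \emph{bad} if $\gamma_k$ is a root of unity of order less than $L$,
and \emph{good} otherwise.
By Lemma \ref{lem:local} (2), if $g_{v,k}>0$ then
$g_{v,k}\le\log(1/|\gamma_k-1|_v)$.
The archimedean places with $g_{v,k}>0$ have $|\alpha|_v>3/2$,
so their total weight is at most $\eta/\log\frac32\le3\eta$.
For good $k$, Lemma \ref{lem:vdm} (1) and (2) therefore give
\begin{equation}\label{eq:good}
\sum_vd_vg_{v,k}\le\theta:=2L\eta+3\eta\log L+\frac{2\log L}{L}.
\end{equation}
For bad $k$ and archimedean $v$ we have $|\gamma_k-1|_v\ge1/L$. Hence
\begin{equation}\label{eq:badarch}
\sum_{v\text{ archimedean}}d_vg_{v,k}\le3\eta\log L\le\theta.
\end{equation}
We shall also use a standard fact.
If $\gamma\ne1$ is a root of unity and $v\mid p$, then $|\gamma-1|_v=1$ unless
the order of $\gamma$ is a power of $p$.
For each $l\ge1$, the product of $1-\gamma$ over all $\gamma$ of order $p^l$ is $p$.

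\smallskip
(i) Case where $\alpha$ is a root of unity.
By assumptions (1) and (2), its order $\nu$ is not $1$, $2$ or $6$.
Let $v\in\Pi_\nu$ lie above $p$. Then $p\nmid\nu$, because $\nu\mid p-1$.
Suppose that $k$ is bad and $g_{v,k}>0$.
Then $\gamma_k$ has order $p^l$ with $l\ge1$.
So $z_k=1/(\alpha\gamma_k)$ is a root of unity of order $\nu p^l>\nu$,
contrary to the choice of $\alpha$.
Thus only good $k$ contribute to (\ref{eq:basic}) at the places in $\Pi_\nu$.
Lemma \ref{lem:bang} and (\ref{eq:good}) give
$\kappa\le13m\eta+m\theta$.
In view of (\ref{eq:par}), this implies (\ref{eq:goal}).

\smallskip
(ii) Case where $\alpha$ is not a root of unity.
Then $t(\alpha)\ne\pm1$ by (\ref{eq:t}), and Lemma \ref{lem:low} gives
$\sum_vd_va_v(\alpha)\ge\kappa$.
We have to bound the contribution of the bad $k$ at a finite place $v\mid p$.
Since the $\gamma_k$ are distinct, the standard fact above gives
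\begin{equation*}
\sum_{k\text{ bad}}g_{v,k}\le\sum_{l\ge1,\ p^l<L}\log p\le\log L,
\end{equation*}
and the sum vanishes if $p\ge L$.
Put $b_v=\min(\rho_v(\alpha),\log L)$.
Summing (\ref{eq:basic}) over all $v$, and using (\ref{eq:good}) and
(\ref{eq:badarch}), we find
\begin{equation}\label{eq:ii}
\kappa\le13m\eta+m\theta+\sum_{p<L}\sum_{v\mid p}d_vb_v.
\end{equation}

If $v\mid2$ and $b_v>0$, then $|\alpha|_v=\frac12$.
These places have total weight at most $\eta/\log2\le2\eta$,
so they contribute at most $2\eta\log L$.

If $v\mid p$ with $2<p<L$ and $b_v>0$, then $|\alpha-2|_v=e^{-\rho_v(\alpha)}$.
Since $p$ divides $2^{p-1}-1$, it follows that
\begin{equation*}
\log\frac1{|\alpha^{p-1}-1|_v}\ge\min(\rho_v(\alpha),\log p)
\ge\min(\rho_v(\alpha),1)\ge\frac{b_v}{\log L}.
\end{equation*}
Apply Lemma \ref{lem:vdm} to $\alpha$, with $L'$ in place of $L$.
Its part (3) with $e=p-1\le L'/2$ gives $b_v\le4L(\log L)\delta_v$.
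So the odd primes together contribute at most
\begin{equation*}
4L\log L\Bigl(L'\eta+\frac{2\log L'}{L'}\Bigr).
\end{equation*}

Substitute these two bounds into (\ref{eq:ii}).
By (\ref{eq:par}), the terms without a factor $\eta$ add up to at most $\kappa/2$.
The remaining terms are bounded by an absolute constant times
$LL'(\log L)\eta$. This proves (\ref{eq:goal}), and with it
Proposition \ref{pr:small}. \qed

\end{document}
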